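\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Tur\'an numbers of hypergraphs with three edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankl and F\"uredi found the order of magnitude of the Tur\'an number of every uniform hypergraph with two edges. We consider $k$-partite $k$-uniform hypergraphs $F$ with three edges, and determine $\ex(n,F)$ to within a factor $e^{O(\sqrt{\log n})}$ for all $F$ outside an explicit range, which contains asymptotically at most one eighth of them. We also show that asymptotically at least one sixth of them have no Tur\'an exponent: there is an integer $j$ such that $\ex(n,F)$ is $n^{j-o(1)}$ but $o(n^j)$. This extends examples of Frankl, F\"uredi and Gerbner, which gave one such hypergraph for each $k\geq5$.
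\end{abstract}

\section{Introduction}

A well-known problem of Erd\H os and S\'os asks how many $k$-subsets of an $n$-set one can choose if no two of them are to meet in exactly $\ell$ elements. Writing $\ex(n,F)$ for the maximum number of edges in a $k$-uniform hypergraph (or \emph{$k$-graph}) on $n$ vertices with no copy of $F$, this is the problem of estimating $\ex(n,F)$ when $F$ has two edges. There are two easy constructions. One can make all intersections too large, by taking the sets that contain $\ell+1$ fixed points, or one can make them all too small, by taking a partial Steiner system. Frankl and F\"uredi \cite{FF85} proved that the better of the two always has the right order, so that the answer is $\Theta(n^{\max\{\ell,k-\ell-1\}})$.

With three edges the picture is more complicated. If $F$ is not $k$-partite then trivially $\ex(n,F)=\Theta(n^k)$. If $F$ is a sunflower then the order is the same as for two edges \cite{FF87} (see also \cite{BBS}). If $F$ is $k$-partite and its edges have no common vertex then the order is $n^{k-1}$, and there are many exact results for such hypergraphs \cite{FF87,MV}. The first construction above also has the right order when few vertices lie in more than one edge and $k$ is large, a case studied in much greater generality by Keller and Lifshitz \cite{KL}. On the other hand, Frankl and F\"uredi \cite{FF87} showed that the Tur\'an number of the $5$-graph $\{12346,12457,12358\}$ is $n^{4-o(1)}$ but $o(n^4)$. This hypergraph therefore has \emph{no exponent}, in the sense that its Tur\'an number is not $\Theta(n^\alpha)$ for any $\alpha$. F\"uredi and Gerbner \cite{FG} proved that adding further common vertices to its edges gives a $k$-graph with Tur\'an number $n^{k-1-o(1)}$ and $o(n^{k-1})$ for every $k\geq 5$. Related three-edge problems, in which a family of hypergraphs is forbidden, were solved by Ruzsa and Szemer\'edi \cite{RS} and by Alon and Shapira \cite{AS}. As far as we know, no general answer has been proposed to the following question.

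\begin{question}\label{q}
Let $F$ be a $k$-partite $k$-graph with three edges. How fast does $\ex(n,F)$ grow?
\end{question}

To state our results we need to describe $F$. Let its edges be $E_1,E_2,E_3$, let $w$ be the number of vertices that lie in all three, and let $x_t$ be the number that lie in both edges other than $E_t$, but not in $E_t$. We order the edges so that $x_1\leq x_2\leq x_3$, and set
\[p=k-w-x_1-x_2-x_3.\]
Any two of the vertices we have counted lie in a common edge, and it follows easily that $F$ is $k$-partite if and only if $p\geq0$. In that case $p$ is the number of vertex classes in which the three edges have three different vertices. These parameters determine $F$, and the edges are distinct when $p+x_2\geq1$. Put
\[m=\begin{cases}p+x_1&\text{if }x_1\geq1,\\ p+x_2&\text{if }x_1=0,\end{cases}
\qquad
\gamma=\min\Big\{w+1,\ m,\ \max\Big\{x_3,\Big\lceil\frac{w+p}2\Big\rceil\Big\}\Big\}.\]
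This notation is used throughout, and implied constants may depend on $F$.

\begin{theorem}\label{main}
Every $k$-partite $k$-graph $F$ with three edges satisfies
\[\ex(n,F)\geq n^{k-\gamma}e^{-O(\sqrt{\log n})},\]
and $\ex(n,F)=\Omega(n^{k-\gamma})$ if $x_1=0$ or $\gamma=w+1$. Furthermore, $\ex(n,F)=O(n^{k-\gamma})$ in each of the following cases.
\begin{enumerate}[(i)]
\item $x_3\geq\gamma$.
\item $p\geq2\gamma-2$.
\item $w$ is sufficiently large in terms of $k-w$.
\end{enumerate}
\end{theorem}

For comparison, the two easy constructions give the exponents $k-w-1$ and $w+x_3$, whereas $k-m=w+x_2+x_3$ when $x_1\geq1$.

Theorem \ref{main} does not answer Question \ref{q} completely. As $k\to\infty$, case (i) covers at least $7/8-o(1)$ of all $k$-partite $k$-graphs with three edges. For those that are not covered we prove a weaker upper bound, namely (\ref{weak}) below. Some restriction is needed, since we shall give examples for which $\ex(n,F)$ is larger than $n^{k-\gamma}$ by a power of $n$.

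Our second main result shows that the factor $n^{o(1)}$ is often really there.

\begin{theorem}\label{noexp}
Suppose that $x_1\geq1$ and that one of the following holds.
\begin{enumerate}[(i)]
\item $x_1<x_2$, \ $x_1\leq p+2$, \ $x_3>p+x_1$ and $w\geq p+2x_1-1$.
\item $w$ is sufficiently large in terms of $k-w$.
\end{enumerate}
Then $\ex(n,F)\geq n^{k-m}e^{-O(\sqrt{\log n})}$ and $\ex(n,F)=o(n^{k-m})$. In particular, $F$ has no exponent.
\end{theorem}

Condition (i) holds for a proportion $1/6-o(1)$ of the hypergraphs in Question \ref{q}. So even with three edges, having no exponent is a common occurrence.

All our lower bounds come from one more general statement. Let us call a triple $(O_1,O_2,O_3)$ of subsets of $[k]$ an \emph{$F$-frame} if exactly $x_t$ elements belong to $O_t$ and to neither of the other sets (for $t=1,2,3$), and exactly $p$ elements belong to at least two of the sets. The \emph{support} of a vector is the set of its non-zero coordinates.

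\begin{theorem}\label{code}
Let $V$ be an $r$-dimensional subspace of $\RR^k$ spanned by integer vectors. Suppose that there are no three vectors in $V$ whose supports form an $F$-frame. Then $\ex(n,F)\geq n^re^{-O(\sqrt{\log n})}$. If $x_1=0$ then $\ex(n,F)=\Omega(n^r)$.
\end{theorem}

We give applications of these results in Section \ref{apps}.

\section{The idea of the construction, and a preliminary lemma}

We regard an edge of a $k$-partite $k$-graph as a word of length $k$. Three words form a copy of $F$ exactly when $[k]$ splits into sets $W,X_1,X_2,X_3,P$ of sizes $w,x_1,x_2,x_3,p$ such that all three words agree on $W$, the $t$th word differs from the common value of the other two at each position of $X_t$, and the three words have three different values at each position of $P$.

One way to produce such a triple is to start with a word $E$ and change it on each of the three sets of an $F$-frame, using new symbols each time. We may think of $E$ as the centre of the resulting copy of $F$. It is easy to forbid copies with a centre. For instance, if $x_1\geq1$ then the first word is at distance at most $m$ from the centre, so it is enough to take a code of minimum distance $m+1$, and this can have about $n^{k-m}$ words. The difficulty is that such a code may contain many copies of $F$ that have no centre.

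However, there is an obvious candidate for a centre, since outside $P$ we can take the majority of the three words. Any \emph{two} symbols of this partial word appear together in one of the three. We would therefore like a large code in which a partial word that is consistent in pairs is consistent as a whole. We obtain one by letting the symbols be vectors of high dimension and prescribing their inner products. This costs only a factor $n^{o(1)}$, and it suffices because the inner products of a set of vectors determine the linear relations between them. This is the technique used by Gowers and Janzer \cite{GJ} to construct graphs with $n^{r-o(1)}$ copies of $K_s$, no two sharing a $K_r$. (Nearly optimal codes defined by constraints on pairs also appear in work of Applebaum and Kachlon \cite{AK}.) We shall use lattice points, as in Behrend's construction \cite{B}, so that the relations hold exactly.

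For the upper bounds we have to find frames, and so we have to find sets of exactly prescribed sizes. Our tool is a lemma of Frankl and Katona \cite{FK}, which was used for the two-edge problem in \cite{FF85}. We state it in complementary form and include its short proof. Given sets $N_e$ indexed by $e\in I$, and given $S\subseteq I$, write $N(S)=\bigcup_{e\in S}N_e$.

\begin{lemma}\label{fk}
Let $(N_e)_{e\in I}$ be subsets of a finite set $D$, and let $s$ be an integer with $|D|<s\leq|I|$. Then there is a set $S\subseteq I$ with $|S|+|N(S)|=s$.
\end{lemma}

\begin{proof}
We use induction on $s$. After adding new elements to $D$ we may assume that $|D|=s-1$. If $N_e=D$ for some $e$, which must be so when $s=1$, then take $S=\{e\}$. Otherwise the sets $A_e=D\setminus N_e$ are all non-empty. For $d\in D$ let $B_d=\{e\in I:d\notin N_e\}$. Summing over the pairs $(e,d)$ with $d\notin N_e$, we have
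\[\sum_{(e,d)}\frac1{|A_e|}=|I|>|D|\geq\sum_{(e,d)}\frac1{|B_d|},\]
so one of these pairs satisfies $|B_d|>|A_e|$. Apply the induction hypothesis, with $|A_e|$ in place of $s$, to the subsets $N_f\cap A_e$ of $A_e\setminus\{d\}$, where $f\in B_d\setminus\{e\}$. This gives $S'\subseteq B_d\setminus\{e\}$ with $|S'|+|N(S')\cap A_e|=|A_e|$. Then $S=S'\cup\{e\}$ satisfies $|S|+|N(S)|=1+|N_e|+|A_e|=s$.
\end{proof}

\section{The lower bound}

\begin{proof}[Proof of Theorem \ref{code}]
We may assume that $r\geq1$. Choose $g_1,\dots,g_k\in\ZZ^r$ spanning $\RR^r$ such that
\[V=\{(\langle u,g_1\rangle,\dots,\langle u,g_k\rangle):u\in\RR^r\}.\]
Let $d$ and $L$ be positive integers. To each $d\times r$ matrix $A$ with entries in $[L]$ we associate the word $(Ag_1,\dots,Ag_k)$. Different matrices give different words, and at most $(CL)^d$ symbols occur in each position, where $C$ depends only on the vectors $g_i$. The entries of $A^TA$ lie in $[dL^2]$, so there is a matrix $G$ such that $A^TA=G$ for at least $L^{dr}/(dL^2)^{r^2}$ matrices $A$. Let $\cH$ be the $k$-partite $k$-graph formed by the words of these matrices.

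Take $d=\lceil\sqrt{\log n}\rceil$ and $L=\lfloor(n/k)^{1/d}/C\rfloor$, where $n$ is large. Then $\cH$ has at most $n$ vertices. Also, $L^{dr}\geq(n/k)^r(2C)^{-dr}$ and $dL^2=e^{O(\sqrt{\log n})}$, so $\cH$ has at least $n^re^{-O(\sqrt{\log n})}$ edges.

Suppose that $A_1,A_2,A_3$ give a copy of $F$ in $\cH$, with corresponding partition $W,X_1,X_2,X_3,P$. For $i\notin P$, let $v_i$ be the vector that equals at least two of $A_1g_i,A_2g_i,A_3g_i$. For any $i,j\notin P$ there is some $t$ with $v_i=A_tg_i$ and $v_j=A_tg_j$, and therefore $\langle v_i,v_j\rangle=g_i^TGg_j$. It follows that for any real numbers $\lambda_i$,
\[\Big\Vert\sum_{i\notin P}\lambda_iv_i\Big\Vert^2=\Big(\sum_{i\notin P}\lambda_ig_i\Big)^TG\Big(\sum_{i\notin P}\lambda_ig_i\Big).\]
Thus every linear relation between the vectors $g_i$ with $i\notin P$ also holds between the $v_i$. Hence there is a real $d\times r$ matrix $A_0$ with $A_0g_i=v_i$ for all $i\notin P$.

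Let $O_t=\{i:(A_t-A_0)g_i\neq0\}$. Each row of $A_t-A_0$ gives a vector in $V$, and $O_t$ is the support of a generic linear combination of these vectors. We have $X_t\subseteq O_t\subseteq X_t\cup P$. If $i\in P$ then the three vectors $A_tg_i$ are distinct, so at most one of them equals $A_0g_i$, and $i$ belongs to at least two of the sets $O_t$. Therefore $(O_1,O_2,O_3)$ is an $F$-frame, which is a contradiction.

If $x_1=0$ then we can simply take $A_0=A_1$, so there is no need to fix $A^TA$. Taking $d=1$ and using all $L^r$ matrices gives $\Omega(n^r)$ edges.
\end{proof}

For $0\leq c\leq q$, let $R(q,c)$ be the space of vectors $(f(1),\dots,f(q))$, where $f$ is a real polynomial of degree less than $q-c$. It has dimension $q-c$, and each of its non-zero vectors has at least $c+1$ non-zero coordinates.

\begin{proof}[Proof of the lower bounds in Theorem \ref{main}]
If $\gamma=w+1$, take all $k$-sets that contain $w+1$ fixed vertices. Otherwise $\gamma\leq w$, and we apply Theorem \ref{code} to a space $V$ of dimension $k-\gamma$.

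If $\gamma=m$, let $V=R(k,m)$. It is enough to check that every $F$-frame has a non-empty member of size at most $m$. If $x_1\geq1$ then $O_1$ is such a member. If $x_1=0$ then $O_1$ and $O_2$ both have size at most $p+x_2$, and they are not both empty, since $p+x_2\geq1$.

Finally, suppose that $\gamma=\max\{x_3,\lceil(w+p)/2\rceil\}$. Let $q=w+1$ and let $V=R(q,\gamma)\oplus\RR^{k-q}$. Suppose that three supports form an $F$-frame. Only $w$ elements of $[k]$ lie in none of them, so some $O_t$ meets $[q]$. Then $|O_t\cap[q]|\geq\gamma+1>x_t$, so $O_t\cap[q]$ meets another member $O_{t'}$ of the frame. But then $|O_{t'}\cap[q]|\geq\gamma+1$ as well, and since $|O_t\cap O_{t'}|\leq p$ we get $q\geq2(\gamma+1)-p\geq w+2$, a contradiction.
\end{proof}

\section{The upper bound}\label{upper}

We begin by recalling F\"uredi's intersection semilattice theorem. A \emph{sunflower} with \emph{kernel} $K$ is a family of sets, any two of which meet in exactly $K$. If $E$ is an edge of a $k$-partite $k$-graph and $M\subseteq[k]$, write $E_M$ for the part of $E$ in the classes indexed by $M$.

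\begin{theorem}[F\"uredi \cite{F}]\label{furedi}
For all $k$ and $s$ there exists $\epsilon>0$ with the following property. Every $k$-graph $\cH$ has a $k$-partite subgraph $\cH^*$ with $|\cH^*|\geq\epsilon|\cH|$, for which there is a family $\cM$ of proper subsets of $[k]$, closed under intersection, such that for every $E\in\cH^*$,
\begin{enumerate}[(a)]
\item $\{E\cap E':E'\in\cH^*,\ E'\neq E\}=\{E_M:M\in\cM\}$;
\item for each $M\in\cM$, the set $E_M$ is the kernel of a sunflower with $s$ edges in $\cH^*$.
\end{enumerate}
\end{theorem}

Let $\cH$ be a non-empty $k$-graph on $n$ vertices with no copy of $F$, and apply the theorem with $s=3k+1$. Call a subset of $[k]$ \emph{open} if it is empty or its complement belongs to $\cM$. Unions of open sets are open, and the set of positions at which two edges of $\cH^*$ differ is open. Call a set \emph{free} if it has no non-empty open subset. If $D$ is free, then an edge of $\cH^*$ is determined by its vertices in the classes outside $D$, so
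\begin{equation}\label{size}
|\cH|\leq\epsilon^{-1}n^{k-|D|}.
\end{equation}

There is no $F$-frame of open sets. Indeed, given such a frame, fix $E\in\cH^*$ and choose edges $E_1,E_2,E_3$ in turn as follows. If $O_t$ is empty, let $E_t=E$. Otherwise use (b) to find an edge $E_t$ that agrees with $E$ outside $O_t$, and whose other vertices avoid $E$ and the edges already chosen. These three edges form a copy of $F$.

Our task is therefore to show that if all free sets are small, then there is an open $F$-frame. We shall repeatedly use the following observation. If $D$ is a maximal free subset of a set $R$, then for each $e\in R\setminus D$ there is a set $N_e\subseteq D$ such that $\{e\}\cup N_e$ is open. Consequently $S\cup N(S)$ is open for every $S\subseteq R\setminus D$.

In the next three lemmas, $c$ is an integer such that \emph{every free set has size at most $c$}. The first is a relative form of a lemma from \cite{FF85}.

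\begin{lemma}\label{exact}
Let $B$ be a free set of size $j$, let $R\subseteq[k]\setminus B$, and let $c-j<s\leq|R|-(c-j)$. Then there is an open set $O\subseteq B\cup R$ with $|O\cap R|=s$.
\end{lemma}

\begin{proof}
Extend $B$ to a maximal free subset $B\cup D$ of $B\cup R$, where $D\subseteq R$. Then $|D|\leq c-j$, so $|D|<s\leq|R\setminus D|$. Define the sets $N_e\subseteq B\cup D$ as above, and apply Lemma \ref{fk} to the sets $N_e\cap D$ with $e\in R\setminus D$. If $S$ is the resulting set, then $O=S\cup N(S)$ is as required.
\end{proof}

The next lemma is the main step. The idea is to reserve a maximal free set for $O_3$. This will allow $O_3$ to absorb any elements of $O_1\cup O_2$ that we choose, so we shall not need to control the size of $O_1\cap O_2$ exactly.

\begin{lemma}\label{long}
Suppose that $c\leq w$, $c<x_3$ and $c<p+x_2$. Let $D$ be a maximal free subset of $[k]$, and suppose that there is an open set $O\subseteq[k]\setminus D$ with $x_1\leq|O|\leq x_1+p$. Then there is an open $F$-frame.
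\end{lemma}

\begin{proof}
Write $R=[k]\setminus D$ and $b=p+x_1+x_2$. Then $|R|\geq k-w=b+x_3>b+c$.

First we find an open set $O_1\subseteq O$ of the form $X_1\cup B$, where the union is disjoint, $|X_1|=x_1$ and $B$ is free. Let $D'$ be a maximal free subset of $O$. If $|O\setminus D'|\leq x_1$, take $O_1=O$ and let $B$ be a subset of $D'$ of size $|O|-x_1$. Otherwise, let $X_1$ be any $x_1$ elements of $O\setminus D'$. By the observation above, applied inside $O$, there is a set $B\subseteq D'$ such that $O_1=X_1\cup B$ is open. In both cases $j=|B|$ is at most $p$.

Next, let $s=p+x_2-j$. We have $s>c-j$ and $|R\setminus O_1|\geq b+c-x_1-j=s+c$. By Lemma \ref{exact}, there is an open set $O_2\subseteq B\cup(R\setminus O_1)$ with $|O_2\setminus O_1|=s$. Since $s\geq x_2$, we can choose $X_2\subseteq O_2\setminus O_1$ of size $x_2$. The set $O_1\cup O_2$ has size $b$, so $P=(O_1\cup O_2)\setminus(X_1\cup X_2)$ has size $p$.

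Finally, $P$ is disjoint from $D$, so there is a set $N\subseteq D$ such that $P\cup N$ is open. Let $R'=[k]\setminus(O_1\cup O_2\cup N)$ and $s'=x_3-|N|$. The set $N$ is free, $s'>c-|N|$, and $|R'|=w+s'\geq s'+c$. By Lemma \ref{exact}, there is an open set $O'\subseteq N\cup R'$ with $|O'\cap R'|=s'$. Let $O_3=P\cup N\cup O'$, which is open, and let $X_3=N\cup O'$, which has size $x_3$.

The elements of $X_t$ lie in $O_t$ only, and each element of $P$ lies in $O_3$ and in at least one of $O_1$ and $O_2$. No other elements lie in any $O_t$. Thus we have an open $F$-frame.
\end{proof}

\begin{lemma}\label{manyp}
If $c\leq w$ and $2c\leq p$, then there is an open $F$-frame.
\end{lemma}

\begin{proof}
Let $D$ be a maximal free subset of $[k]$. We have $k-w\geq\max\{1,2c\}>c$, so $|D|<k-w\leq k-|D|$. By Lemma \ref{fk}, there is $S\subseteq[k]\setminus D$ with $|S\cup N(S)|=k-w$. Choose $S_0\subseteq S$ with $N(S_0)=N(S)$ and $|S_0|\leq|N(S)|$. Then $|S_0\cup N(S)|\leq2c\leq p$, so we can partition $S\cup N(S)$ into sets $P,X_1,X_2,X_3$ of sizes $p,x_1,x_2,x_3$ with $S_0\cup N(S)\subseteq P$. The sets $P\cup X_t$ are open and form an $F$-frame.
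\end{proof}

\begin{lemma}\label{ramsey}
If $w$ is sufficiently large in terms of $k-w$, then there is a set $Q\subseteq[k]$ of size $k-w$ that contains no non-empty open set of size at most $m$.
\end{lemma}

\begin{proof}
Note that $m\leq k-w$. By Ramsey's theorem, there is a set $Q$ of size $k-w$ such that for each $1\leq j\leq m$, either all or none of its $j$-subsets are open. If the first alternative holds for some $j$, then every subset of $Q$ of size at least $m$ is open. In that case, partition $Q$ into sets $P,X_1,X_2,X_3$ of sizes $p,x_1,x_2,x_3$, and let $O_t=P\cup X_t$, except that $O_1=\emptyset$ if $x_1=0$. This is an open $F$-frame, which is impossible.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
We first prove that every $F$ satisfies
\begin{equation}\label{weak}
\ex(n,F)=O(n^{k-\gamma'}),\qquad\text{where }\gamma'=\min\big\{w+1,\ m,\ \max\{x_3,\lfloor p/2\rfloor+1\}\big\}.
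\end{equation}
By (\ref{size}), it is enough to find a free set of size $\gamma'$. If there is none, then we can take $c=\gamma'-1$. We have $c\leq w$ and $c<m\leq p+x_2$, and either $2c\leq p$ or $c<x_3$. In the first case Lemma \ref{manyp} gives an open $F$-frame.

In the second case, let $D$ be a maximal free set. We claim that there is an open set $O$ as in Lemma \ref{long}. If $x_1=0$ then the empty set will do. If $x_1\geq1$, then $k-|D|\geq k-w\geq m+x_3>m+c$, so Lemma \ref{exact} with $B=\emptyset$ gives an open set of size $m=x_1+p$ that is disjoint from $D$. Hence Lemma \ref{long} gives an open $F$-frame. In both cases we have a contradiction, and (\ref{weak}) follows.

Each of (i) and (ii) implies that $\gamma'\geq\gamma$. In case (iii), any $m$ elements of the set given by Lemma \ref{ramsey} form a free set, and $m\geq\gamma$, so we are done by (\ref{size}).
\end{proof}

\section{Hypergraphs without an exponent}

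To prove Theorem \ref{noexp}, we shall show that an $F$-free hypergraph with $\Omega(n^{k-m})$ edges would have to contain a dense code of the kind considered in the next lemma. The lemma is a consequence of the triangle removal lemma, and we prove it in the appendix.

\begin{lemma}\label{dense}
Let $1\leq x_1\leq x_2\leq x_3$, let $\kappa=x_2+x_3$, and let $X_1,X_2,X_3$ be disjoint subsets of $[a]$ with $|X_t|=x_t$. Let $\delta>0$ and let $n$ be sufficiently large. Suppose that $\cC\subseteq[n]^a$ has at least $\delta n^\kappa$ words, any two of which agree in fewer than $\kappa$ positions. Then there are $u^1,u^2,u^3\in\cC$ such that, whenever $\{i,j,l\}=\{1,2,3\}$, the set of positions at which $u^i$ and $u^j$ agree is exactly $X_l$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{noexp}]
In both cases $\gamma=m$, so the lower bound follows from Theorem \ref{main}. For the upper bound, fix $\delta>0$, let $n$ be large, and suppose that $\cH$ has at least $\delta n^{k-m}$ edges and no copy of $F$. We use the notation of Section \ref{upper}.

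We claim that there is a set $Q$ of size $k-w$ that contains no non-empty open set of size at most $m$. In case (ii) this is Lemma \ref{ramsey}, so suppose that we are in case (i). By (\ref{size}), every free set has size at most $m$. Also $m\leq w$, $m<x_3$ and $m<p+x_2$. Let $D$ be a maximal free set and let $R=[k]\setminus D$. By Lemma \ref{long} with $c=m$, no open subset of $R$ has size between $x_1$ and $m$ inclusive.

Call an open subset of $R$ \emph{small} if it has size at most $m$, and hence at most $x_1-1$. The union of two small sets has size at most $2x_1-2\leq m$, so it is again small. Therefore the union $U$ of all the small sets has size at most $x_1-1$. It follows that
\[|R\setminus U|\geq k-m-x_1+1\geq k-w,\]
and we can take $Q$ to be any subset of $R\setminus U$ of size $k-w$. This proves the claim.

By averaging, there are at least $\epsilon\delta n^{k-m-w}=\epsilon\delta n^{x_2+x_3}$ edges of $\cH^*$ that all have the same vertices in the $w$ classes outside $Q$. Any two of them differ on a non-empty open subset of $Q$, so they agree in fewer than $|Q|-m=x_2+x_3$ positions of $Q$. Applying Lemma \ref{dense} to their restrictions to $Q$, we obtain a copy of $F$, which is a contradiction.
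\end{proof}

\section{Some applications of Theorems \ref{main} and \ref{noexp}}\label{apps}

\subsection{Typical hypergraphs}

We first justify the proportions stated in the introduction. Choose a $k$-partite $k$-graph with three edges uniformly at random, up to isomorphism and without isolated vertices. As $k\to\infty$, the vector $(w,p,x_1,x_2,x_3)/k$ becomes uniformly distributed on the part of the simplex where $x_1\leq x_2\leq x_3$. The conditions that concern us are homogeneous up to additive constants. So to find their limiting probabilities, we may take $w$ and $p$ to be independent exponential variables of mean $1$, and $x_1\leq x_2\leq x_3$ to be the order statistics of three more. Then $x_1$ is exponential of mean $1/3$, and $g=x_3-x_1$ is independent of $x_1$ and is distributed as the maximum of two independent exponential variables of mean $1$.

Case (i) of Theorem \ref{main} applies unless $w\geq x_3$ and $p+x_1>x_3$. The limiting probability of this event is
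\[\mathbb{E}\big[e^{-x_3}e^{-g}\big]=\mathbb{E}\big[e^{-x_1}\big]\,\mathbb{E}\big[e^{-2g}\big]=\frac34\cdot\frac16=\frac18.\]
Similarly, condition (i) of Theorem \ref{noexp} becomes $x_1<p<g$ and $w>p+2x_1$, which has probability
\[\int_0^\infty3e^{-3x}\int_x^\infty e^{-p}\,e^{-p-2x}\,(2e^{-p}-e^{-2p})\,\mathrm{d}p\,\mathrm{d}x=\frac14-\frac1{12}=\frac16.\]

\subsection{Two families of examples}

If $p=0$ then $x_3\geq m$, so case (i) of Theorem \ref{main} always applies. In particular, for all $w\geq0$ and $1\leq x_1\leq x_2\leq x_3$ we have
\[\ex(n,F)=n^{k-\min\{w+1,\,x_1\}-o(1)}.\]
The hypergraphs of Frankl, F\"uredi and Gerbner are those with $x_1=x_2=x_3=1$ and $w\geq2$.

Next, let $j$ be any integer with $2k/3+1\leq j\leq k-1$, and put $m=k-j$. Take $x_1=1$, $x_2=2$, $x_3=m+1$, $p=m-1$ and $w=k-2m-3$. Then $w\geq m$, so condition (i) of Theorem \ref{noexp} holds. Thus for each such $j$ there is a $k$-graph with three edges whose Tur\'an number is $n^{j-o(1)}$ but $o(n^j)$. For example, the $9$-graph with edges
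\begin{gather*}
\{1,2,4,5,6,7,8,9,10\},\qquad\{1,2,3,6,7,8,11,12,13\},\\
\{1,2,3,4,5,14,15,16,17\}
\end{gather*}
has Tur\'an number $n^{7-o(1)}$ and $o(n^7)$.

\subsection{The remaining range}

Since $m\leq p+x_3$, we always have $\gamma'\leq\gamma\leq3\gamma'$. However, $k-\gamma$ is not always the right exponent. Let $p\geq2$, $w=p+1$ and $x_1=x_2=x_3=1$, so that $k=2p+4$ and $\gamma=p+1$. Consider
\[V=R(p+2,c_1)\oplus R(p+2,c_2),\qquad\text{where }c_1=1\text{ and }c_2=p-1.\]
Suppose that three supports form an $F$-frame, and let $P$ be the set of elements that lie in at least two of them. Each of the two blocks of coordinates has more than $w$ elements, so it meets a member of the frame. A member that meets the $i$th block does so in at least $c_i+1\geq2$ elements, and at most one of these lies outside $P$. Hence the $i$th block contains at least $c_i$ elements of $P$, and meets at least two members. Only three elements of the union of the frame lie outside $P$, so one block contains at most one of them. Some member then meets that block in a non-empty subset of $P$, so the block contains at least $c_i+1$ elements of $P$. This gives $|P|\geq p+1$, a contradiction. By Theorem \ref{code}, $\ex(n,F)\geq n^{k-\gamma+1-o(1)}$.

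We do not know whether $\ex(n,F)=O(n^{k-\gamma+1})$ for every $F$, or whether a suitable choice of $V$ in Theorem \ref{code} always gives the right answer up to a factor $n^{o(1)}$.

\appendix
\section{Appendix}

It remains to prove Lemma \ref{dense}. We use the triangle removal lemma \cite{RS}: for every $\epsilon>0$ there exists $\eta>0$ such that any graph with $N$ vertices and at most $\eta N^3$ triangles can be made triangle-free by deleting at most $\epsilon N^2$ edges. Our vertex classes will have different sizes, so we first deduce the following variant.

\begin{lemma}\label{removal}
For every $\epsilon>0$ there exists $\eta>0$ with the following property. If $\Gamma$ is a tripartite graph with classes $V_1,V_2,V_3$ and at most $\eta|V_1||V_2||V_3|$ triangles, then $\Gamma$ can be made triangle-free by deleting at most $\epsilon|V_i||V_j|$ edges between each pair of classes $V_i,V_j$.
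\end{lemma}

\begin{proof}
Let $N$ be a common multiple of the sizes of the classes, and replace each vertex of $V_t$ by $N/|V_t|$ copies. The resulting graph has $3N$ vertices and at most $\eta N^3$ triangles, so if $\eta$ is small enough it can be made triangle-free by deleting at most $\epsilon N^2/3$ edges. Delete an edge of $\Gamma$ if at least a third of its copies were deleted. This removes at most $\epsilon|V_i||V_j|$ edges between $V_i$ and $V_j$. If a triangle of $\Gamma$ survived, then a random copy of it would survive with positive probability, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dense}]
A word of $\cC$ is determined by any $\kappa$ of its coordinates. So for $h\leq\kappa$,
\begin{equation}\label{fibre}
\text{at most $n^{\kappa-h}$ words of $\cC$ take given values in $h$ given positions.}
\end{equation}
Let $V_t=[n]^{X_t}$. For $i\neq j$, join $v_i\in V_i$ to $v_j\in V_j$ if at least $\frac\delta6n^{\kappa-x_i-x_j}$ words of $\cC$ extend both $v_i$ and $v_j$, and call the resulting tripartite graph $\Gamma$. For each pair $\{i,j\}$, at most $\frac\delta6n^\kappa$ words have restrictions to $X_i$ and $X_j$ that are not joined. Hence at least $\frac\delta2n^\kappa$ words restrict to triangles of $\Gamma$.

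Suppose that we delete at most $\frac\delta{12}|V_i||V_j|$ edges between each pair of classes. Since $x_i+x_j\leq\kappa$, (\ref{fibre}) shows that this affects the triangles of at most $\frac\delta4n^\kappa$ words, so some triangle survives. By Lemma \ref{removal}, $\Gamma$ has at least $\eta n^x$ triangles, where $x=x_1+x_2+x_3$ and $\eta>0$ depends only on $\delta$.

Given a triangle $v_1v_2v_3$, choose words $u^1,u^2,u^3\in\cC$ such that $u^l$ extends $v_i$ and $v_j$ whenever $\{i,j,l\}=\{1,2,3\}$. This can be done in at least $(\delta/6)^3n^{3\kappa-2x}$ ways, and the words determine the triangle. We obtain at least $\eta(\delta/6)^3n^{3\kappa-x}$ triples in which $u^i$ and $u^j$ agree on $X_l$ for all such $i,j,l$.

Now we count those triples in which, for a given choice of $i,j,l$, the words $u^i$ and $u^j$ also agree in some position outside $X_l$. There are at most $n^\kappa$ choices for $u^i$. Since $x_l+1\leq\kappa$, by (\ref{fibre}) there are then at most $an^{\kappa-x_l-1}$ choices for $u^j$. These two words determine $u^l$ on $X_i\cup X_j$, which leaves at most $n^{\kappa-x_i-x_j}$ choices for $u^l$. Thus at most $3an^{3\kappa-x-1}$ triples have any extra agreement. When $n$ is large, some triple has none, as required.
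\end{proof}

\end{document}
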